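# Two-component Coulomb gases in infinite volume: existence and uniqueness of Gibbs measures at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical gas of positive and negative unit charges in $\mathbb R^d$, $d\ge2$, where each charge is spread over a ball and the interaction is the Coulomb potential. This potential is not integrable, so the usual theory of Gibbs measures does not apply.

We formulate Dobrushin–Lanford–Ruelle equations for the gas and solve them at every temperature and activity. We prove that the translation invariant solution of finite electrostatic energy is unique if and only if the pressure is differentiable in the activity. Hence, at every temperature, uniqueness holds for all but countably many activities. At these activities the gas does not crystallize, and the canonical ensemble of the corresponding density concentrates exponentially on the unique state. The net charge of a bounded set is rigid in this state exactly when $d=2$.

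## 1. Introduction

The symmetric two-component Coulomb gas consists of particles at positions $x_i\in\mathbb R^d$ with charges $q_i=\pm1$. Its energy is formally
$$
\frac12\sum_{i,j}q_iq_j\,(\chi*G*\chi)(x_i-x_j). \tag{1.1}
$$
Here $G$ is the fundamental solution of $-\Delta$, and $\chi$ is the uniform probability density on the unit ball. The smearing makes the gas stable at every inverse temperature $\beta$. For $d=2$, this is the continuum model of the Berezinskii–Kosterlitz–Thouless transition studied by Boursier and Serfaty [3]. For $d=3$, it is a soft-core model of an electrolyte.

Fröhlich and Park [10] used Ginibre's inequalities [14] to construct thermodynamic limits of charge symmetric gases at all temperatures. More is known in special regimes, such as Debye screening at weak coupling [5] and its failure for planar lattice gases at low temperature [11]. These results concern particular limits and do not say which other equilibrium states exist. The Dobrushin–Lanford–Ruelle (DLR) equations have no immediate meaning for (1.1), and hierarchies of equations for correlation functions have been used in their place [15].

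For gases with one kind of charge, the conditional distributions are better understood. Osada [20] proved the quasi-Gibbs property of the Dyson and Ginibre random point fields, and DLR equations were obtained in [7, 8, 16]. Uniqueness theorems are available for the one-dimensional log-gas [1, 9], and a fluid phase of the planar gas was established in [2]. For the planar two-component gas of point charges, which exists only above the collapse temperature, Leblé, Serfaty and Zeitouni [17] proved a variational principle and raised the question of uniqueness.

In this paper we settle existence, and find the exact criterion for uniqueness, for the gas (1.1) with any $d\ge2$ and any $\beta>0$. Let $\mathcal G(z)$ be the set of translation invariant solutions of the DLR equations with activity $z$ and finite electrostatic energy. Let $p(z)$ be the pressure. We prove that $\mathcal G(z)$ is never empty, and that
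$$
\mathcal G(z)\text{ has exactly one element}\iff p\text{ is differentiable at }z. \tag{1.2}
$$
Since $p$ is convex, the exceptional activities form an at most countable set. Thus phases can coexist only where the density jumps.

We do not determine the exceptional set. Simulations of a similar three-dimensional gas [6] suggest that it can be nonempty. Point charges and hard cores are not treated.

Criteria of the form (1.2) are classical for ferromagnets [4, 18, 19, 21]. The closest earlier work on particle systems is that of Gielerak [13], who derived uniqueness criteria for gases with positive definite interactions. To our knowledge, these results require summable interactions.

We now describe the method. The sine-Gordon transformation turns the gas into a ferromagnet, but only when there are no exterior charges. An exterior configuration makes the weight complex, and its influence is not confined to a layer near the boundary.

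We therefore estimate probabilities only on the exponential scale of the volume. The exterior contributes a factor of modulus one to the sine-Gordon weight. Discarding this factor costs at most the exponential of its electrostatic energy, which we show is of smaller order than the volume. Next, we test the gas with positive observables whose transforms are trigonometric polynomials. What remains is a real sine-Gordon measure with a small perturbation of either sign. We compare the two signs by a correlation inequality and a Wronskian identity.

Section 2 contains the definitions and the main results (Theorems 2.2–2.4). Section 3 collects the correlation inequalities. In Section 4 we state a general sufficient condition for exponential concentration (Theorem 4.1), and we prove it in Section 5. In Section 6 we construct and estimate the potential of the exterior charges. Sections 7 and 8 contain the proofs of the main results. Two technical lemmas are proved in the Appendix.

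## 2. Set up and main results

Fix $d\ge2$ and $\beta>0$. Let $B_r(x)$ be the open ball of radius $r$ about $x$, and $B_r=B_r(0)$. Set $\chi=1_{B_1}/|B_1|$, $\chi_x=\chi(\cdot-x)$ and $V=G*\chi$. Then $V\in C^1$, and $V=G$ outside $B_1$. The letter $C$ denotes constants that may change from line to line.

Let $\mathsf S$ be the Polish space of locally finite configurations $\mathsf s=\sum_i\delta_{(x_i,q_i)}$ on $\mathbb R^d\times\{\pm1\}$, with the vague topology. We write
$$
N(h)=\sum_ih(x_i),\qquad Q(h)=\sum_iq_ih(x_i),\qquad m_{\mathsf s}=\sum_iq_i\chi_{x_i},
$$
and $N(A)=N(1_A)$, $Q(A)=Q(1_A)$. Thus $m_{\mathsf s}(h)=Q(h*\chi)$. Translation by $-x$ is denoted by $\tau_x$. Conjugation means reversing all charges. The energy of a compactly supported charge distribution $m$ is
$$
\mathcal H(m)=\tfrac12\langle m,G*m\rangle .
$$

For a bounded Borel set $D$, let $\Lambda_D=\sum_{n\ge0}\frac1{n!}(dx\otimes\text{counting measure})^{\otimes n}$, regarded as a measure on configurations in $D$. The neutral grand canonical ensemble with activity $z>0$ is
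$$
\nu_{D,z}(d\mathsf s)=\frac1{Z_D(z)}\,z^{N(D)}e^{-\beta\mathcal H(m_{\mathsf s})}1_{\{Q(D)=0\}}\Lambda_D(d\mathsf s).
$$
Let $D_R=RD_1$, where $D_1$ is a bounded convex open set containing $0$. The pressure
$$
p(z)=\lim_{R\to\infty}|D_R|^{-1}\log Z_{D_R}(z)
$$
exists, is convex, and does not depend on $D_1$ (Lemma 3.2).

Let $\mu$ be a translation invariant probability measure on $\mathsf S$. Our first assumption on $\mu$ is the following.

**(A.1)** $E^\mu[N(B_1)^2]<\infty$.

Under (A.1), the charge has a spectral measure $\Theta$, defined by
$$
E^\mu|Q(h)|^2=\int|\hat h|^2\,d\Theta \tag{2.1}
$$
for Schwartz functions $h$. Here $\hat h(\xi)=\int e^{-\mathrm i\xi\cdot x}h(x)\,dx$. The second assumption says that the electrostatic energy per unit volume, $\frac12\int|\hat\chi|^2|\xi|^{-2}d\Theta$, is finite.

**(A.2)** $\int_{|\xi|\le1}|\xi|^{-2}\,\Theta(d\xi)<\infty$.

Consider the potential of the charges in an annulus, normalized to vanish at the origin:
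$$
u_{r,r'}(x)=\sum_{r\le|x_i|<r'}q_i\{V(x-x_i)-V(x_i)\}.
$$

**Lemma 2.1.** *Assume (A.1) and (A.2). For each $r\ge1$, there is a random function $u_r\in C^1(\mathbb R^d)$, harmonic in $B_{r-1}$, such that for all $t>0$*
$$
\lim_{r'\to\infty}E^\mu\|u_{r,r'}-u_r\|^2_{C^1(B_t)}=0 .
$$

For $u\in C(\overline{B}_{r+1})$ and $n\in\mathbb Z$, define the probability measure
$$
\Pi_{r,z}(d\mathsf x\,|\,u,n)\ \propto\ z^{N(B_r)}\,e^{-\beta\mathcal H(m_{\mathsf x})-\beta m_{\mathsf x}(u)}\,1_{\{Q(B_r)=n\}}\,\Lambda_{B_r}(d\mathsf x). \tag{2.2}
$$

**Definition 2.1.** $\mathcal G(z)$ is the set of translation invariant probability measures that satisfy (A.1), (A.2) and the following DLR equation for each $r\in\mathbb N$. Given $Q(B_r)$ and the configuration outside $B_r$, the configuration in $B_r$ has law $\Pi_{r,z}(\cdot\,|\,u_r,Q(B_r))$.

*Remark 2.1.* Since $Q(B_r)$ is given, only differences of the exterior potential enter (2.2). We assume no decay of correlations, and no invariance under rotations or conjugation.

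### 2.1. Existence and rigidity

We call $\mu$ *charge rigid* if, for each bounded Borel set $A$, $Q(A)$ is almost surely a function of the configuration outside $A$. *Number rigidity* is the same property for $N(A)$.

**Theorem 2.2.** *Let $z>0$.*

1. *As $D\uparrow\mathbb R^d$, $\nu_{D,z}$ converges in total variation on bounded sets to a measure $\mu_z$. This measure is invariant under isometries and conjugation, and its particle density is $zp'(z-)$.*
2. *$\mu_z\in\mathcal G(z)$.*
3. *$\mu_z$ is charge rigid if and only if $d=2$. It is never number rigid.*

Part (1) is essentially due to Fröhlich and Park [10]. We include its short proof.

### 2.2. Uniqueness

By a lattice we mean a discrete subgroup of $\mathbb R^d$ of full rank.

**Theorem 2.3.** *$\mathcal G(z)=\{\mu_z\}$ if and only if $p$ is differentiable at $z$. In that case, $\mu_z$ is ergodic under the translations of every lattice.*

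**Corollary 2.1.** *For every $d\ge2$ and $\beta>0$, the following holds for all but countably many $z$. If a probability measure $\mu$ is invariant under a lattice and its average over translations belongs to $\mathcal G(z)$, then $\mu=\mu_z$. In particular, $\mu$ is invariant under all isometries and under conjugation.*

For a lattice $\Gamma$, define the empirical field
$$
\mathsf E_R(\mathsf s)=\frac1{\#(\Gamma\cap D_R)}\sum_{x\in\Gamma\cap D_R}\delta_{\tau_x\mathsf s}.
$$
We say that probability measures $\gamma_R$ *concentrate exponentially on* $\mu_z$ if, for each lattice $\Gamma$ and each weakly open neighborhood $\mathcal O$ of $\mu_z$,
$$
\limsup_{R\to\infty}|D_R|^{-1}\log\gamma_R(\mathsf E_R\notin\mathcal O)<0. \tag{2.3}
$$

**Theorem 2.4.** *Suppose that $p$ is differentiable at $z$, and that $2k_R/|D_R|\to zp'(z)$. Then the canonical ensembles in $D_R$ with $k_R$ particles of each sign concentrate exponentially on $\mu_z$.*

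*Remark 2.2.* The only positive densities not covered by Theorem 2.4 lie in the coexistence intervals $[zp'(z-),zp'(z+)]$ of the exceptional activities. Any other smearing radius reduces to radius one by a dilation.

## 3. Preliminaries from the sine-Gordon transformation

Let $\mathcal M$ be the group of compactly supported real distributions $m\in H^{-1}(\mathbb R^d)$ whose total charge $m(1)$ is an integer. By Plancherel's theorem, $\mathcal H(m)\ge0$ if $m(1)=0$. For compactly supported $h\in H^1$, the element $-\Delta h$ has total charge $0$, potential $h$ and energy $\frac12\int|\nabla h|^2$. Set
$$
W(m)=1_{\{m(1)=0\}}e^{-\beta\mathcal H(m)}\in[0,1].
$$
The parallelogram law gives
$$
W(m)W(m')=\sqrt{W(m+m')W(m-m')}\le\tfrac12\{W(m+m')+W(m-m')\}. \tag{3.1}
$$

Let $\varphi_0$ be the centered linear Gaussian process on $\{m\in\mathcal M:m(1)=0\}$ with variance $2\beta\mathcal H$. Let $\alpha$ be independent and uniform on $[0,2\pi]$, and put $\varphi(m)=\varphi_0(m-m(1)\chi)+m(1)\alpha$. Then
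$$
\mathbb E\,e^{\mathrm i\varphi(m)}=W(m)\qquad(m\in\mathcal M).
$$

Let $\zeta\ge0$ be a bounded Borel function with bounded support. Let $\lambda\ge0$, and let $(f_j)_{j\in J}$ be a finite family in $\mathcal M$. For $\epsilon=\pm$, define
$$
Z_\epsilon(m)=\mathbb E\exp\Big(\mathrm i\varphi(m)+2\int\zeta(x)\cos\varphi(\chi_x)\,dx+2\epsilon\lambda\sum_{j\in J}\cos\varphi(f_j)\Big),
\qquad w_\epsilon(m)=\frac{Z_\epsilon(m)}{Z_\epsilon(0)}. \tag{3.2}
$$
Let $T=\mathbb R^d\sqcup J$ carry the measure $\pi$ that equals $\zeta\,dx$ on $\mathbb R^d$ and gives mass $\lambda$ to each point of $J$. Put $m_t=\chi_t$ for $t\in\mathbb R^d$, and $m_t=f_t$ for $t\in J$. Expanding the exponential, we obtain the absolutely convergent series
$$
Z_\epsilon(m)=\sum_{n\ge0}\frac1{n!}\int_{T^n}\epsilon^{\#\{i:\,t_i\in J\}}\sum_{\sigma\in\{\pm1\}^n}W\Big(m+\sum_i\sigma_im_{t_i}\Big)\,\pi^{\otimes n}(dt). \tag{3.3}
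$$

Part (2) of the next lemma is Ginibre's inequality. Part (3) is a variant of the comparison inequalities in [18, 19]. The Cauchy–Schwarz inequality is applied to a duplicated system in the same way in [22].

**Lemma 3.1.** *Let $m,m'\in\mathcal M$.*

1. *$w_\epsilon$ is real and even, $|w_\epsilon|\le1$, and $w_+\ge W$.*
2. *$w_+(m)$ is nondecreasing in $\zeta$.*
3. $|w_+(m+m')w_-(m)-w_+(m)w_-(m+m')|^2\le2\{w_+(m')-w_-(m')\}$.

*Proof.* Part (1) follows from (3.1)–(3.3).

In the $L^2$-space of the measure $\sum_n\pi^{\otimes n}/n!$, define
$$
A_\epsilon(m)(t)=\sum_\sigma s_\epsilon(\sigma)\,W\Big(m+\sum_i\sigma_im_{t_i}\Big)^{1/2},
\qquad s_+=1,\quad s_-(\sigma)=\prod_{i:\,t_i\in J}\sigma_i .
$$
We claim that
$$
Z_+(m_1)Z_\epsilon(m_2)=\langle A_\epsilon(m_1+m_2),A_\epsilon(m_1-m_2)\rangle. \tag{3.4}
$$
Indeed, multiply the two series (3.3) and merge their points. Label a point of sign $c$ by $(\sigma_i,\sigma_i')=(c,c)$ if it comes from the first series, and by $(c,-c)$ if it comes from the second. Then $\sigma$ and $\sigma'$ range independently over $\{\pm1\}^n$, and the sign factor is $s_\epsilon(\sigma)s_\epsilon(\sigma')$. The equality in (3.1) now gives (3.4).

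By (3.2) and (3.4), the functional derivative of $w_+(m)$ with respect to $\zeta(x)$ is
$$
w_+(m+\chi_x)+w_+(m-\chi_x)-2w_+(m)w_+(\chi_x)=\frac{\|A_+(m+\chi_x)-A_+(m-\chi_x)\|^2}{Z_+(0)^2}.
$$
This proves (2).

For (3), set $\tilde A(m)=\{A_-(m)-A_-(-m)\}/\sqrt{2Z_+(0)Z_-(0)}$. By (3.4),
$$
\langle\tilde A(m_1+m_2),\tilde A(m_1-m_2)\rangle=w_+(m_1)w_-(m_2)-w_+(m_2)w_-(m_1).
$$
In particular, $\|\tilde A(m)\|^2=w_+(m)-w_-(m)\le2$. Take $m_1=m+m'$ and $m_2=m$, and apply the Cauchy–Schwarz inequality. ∎

When $\zeta=z1_D$ and $\lambda=0$, we write $w_{D,z}$ for $w_\epsilon$. In this case (3.3) reads
$$
\int z^{N(D)}W(m_{\mathsf s}+m)\,\Lambda_D(d\mathsf s)=\mathbb E\Big[e^{\mathrm i\varphi(m)}e^{2z\int_D\cos\varphi(\chi_x)dx}\Big]=Z_D(z)\,w_{D,z}(m). \tag{3.5}
$$
For $m=-\Delta h$ with $h\in C_c^\infty$, we get
$$
E^{\nu_{D,z}}e^{-\beta m_{\mathsf s}(h)}=e^{\frac\beta2\int|\nabla h|^2}\,w_{D,z}(-\Delta h). \tag{3.6}
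$$
Replace $h$ by $th$, use $w_{D,z}\le1$, and expand at $t=0$. This yields
$$
E^{\nu_{D,z}}[m_{\mathsf s}(h)^2]\le\beta^{-1}\int|\nabla h|^2. \tag{3.7}
$$

By Lemma 3.1(2), $w_{D,z}(m)$ increases to a limit $w_z(m)$ as $D\uparrow\mathbb R^d$.

**Lemma 3.2.** *We have $p(z)=2\int_0^zw_s(\chi)\,ds$, and Theorem 2.2(1) holds. Moreover, as $s\downarrow z$, $\mu_s$ converges in total variation on bounded sets to a measure $\mu_{z+}$ of density $zp'(z+)$.*

*Proof.* By (3.5), the $n$-point correlation function of $\nu_{D,z}$ is
$$
z^n\,w_{D,z}\Big(\sum_{i=1}^nq_i\chi_{x_i}\Big)\le z^n\qquad(x_i\in D). \tag{3.8}
$$
These functions converge pointwise. By the inclusion–exclusion formula and dominated convergence, the densities of the configuration in any bounded set converge in $L^1$. This defines $\mu_z$. The limit does not depend on the exhaustion, so it inherits the symmetries of $W$. Since $w_s(m)$ is monotone in $s$, the same argument defines $\mu_{z+}$.

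Next, $\partial_z\log Z_D(z)=2\int_Dw_{D,z}(\chi_x)\,dx$. If $B_t(x)\subset D$, the integrand lies between $w_{B_t,z}(\chi)$ and $w_z(\chi)$. This gives the formula for $p$. The function $s\mapsto w_s(\chi)$ is a supremum of continuous nondecreasing functions, so it is nondecreasing and left continuous. Hence $p$ is convex, and the densities of $\mu_z$ and $\mu_{z+}$ follow from (3.8). ∎

## 4. A sufficient condition for exponential concentration

Let $R\to\infty$ along any sequence. We consider probability measures of the form
$$
\gamma_R(d\mathsf s)=\frac1{\Xi_R}\,1_{\mathsf A_R}(\mathsf s)\,z^{N(D_R)}\,W(m_{\mathsf s}+m_R)\,\Lambda_{D_R}(d\mathsf s). \tag{4.1}
$$
Here $\mathsf A_R$ is a Borel set, $m_R\in\mathcal M$ is an external charge, and $\Xi_R$ is the normalization. We assume the following.

**(A.3)** $m_R$ vanishes on $\{x\in D_R:\operatorname{dist}(x,\partial D_R)>1\}$.

**(A.4)** $\liminf_{R\to\infty}|D_R|^{-1}\log\Xi_R\ge p(z)$.

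**Theorem 4.1.** *Suppose that $p$ is differentiable at $z$, and assume (A.3) and (A.4). Then $\gamma_R$ concentrates exponentially on $\mu_z$.*

The proof has two steps. In the first, we show that differentiability in the activity implies differentiability of the sine-Gordon pressure in the directions $\sum_j\cos\varphi(f_j)$. In the second, we transfer this to exponential moment bounds under $\gamma_R$. These bounds determine the law of the smeared charge $m_{\mathsf s}$. The next lemma, proved in Appendix A.1, then identifies the law of the particles.

Fix a countable $\mathbb Q$-vector space $\mathcal D\subset C_c^\infty(\mathbb R^d)$ that separates signed Radon measures. Given a lattice $\Gamma$, fix $b\in C_c(\mathbb R^d)$ with $b\ge0$ and $\sum_{x\in\Gamma}b(\cdot-x)=1$.

**Lemma 4.2.** *Let $\mu$ be a probability measure on $\mathsf S$ such that*
$$
E^\mu e^{-\beta m_{\mathsf s}(g)}=E^{\mu_z}e^{-\beta m_{\mathsf s}(g)}\quad(g\in\mathcal D),
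\qquad E^\mu N(b(\cdot-y))\le E^{\mu_z}N(b)\quad(y\in\mathbb R^d).
$$
*Then $\mu=\mu_z$.*

## 5. Proof of Theorem 4.1

Throughout this section, $p$ is differentiable at $z$, and $D=D_R$. Fix $g\in C_c^\infty$, and take $\ell$ with $\operatorname{supp}g\subset B_{\ell-1}$. Set
$$
f=-\Delta g,\qquad\kappa=\beta\mathcal H(f),\qquad g_j=g(\cdot-j),\qquad f_j=f(\cdot-j).
$$
We call a finite set $J\subset\mathbb R^d$ *admissible* if the balls $B_\ell(j)$, $j\in J$, are disjoint and contained in $D$. Then $\#J\le C|D|$, and
$$
\beta f_i(g_j)=2\kappa\,\delta_{ij},\qquad m_R(g_j)=0\qquad(i,j\in J). \tag{5.1}
$$
Suprema over $J$ are taken over admissible sets. Constants may depend on $g$ and $z$, but not on $R$, $J$ or $\lambda$.

### 5.1. Proof of the first step

For $\lambda\in\mathbb R$ and $s>0$, let
$$
\Phi(\lambda,s)=\log\mathbb E\exp\Big(2s\int_D\cos\varphi(\chi_x)\,dx+2\lambda\sum_{j\in J}\cos\varphi(f_j)\Big).
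$$

**Lemma 5.1.** *As $\lambda\to0$ from either side,*
$$
\limsup_{R\to\infty}\,\sup_J\frac{\Phi(\lambda,z)-\Phi(0,z)-2\lambda\,\#J\,w_z(f)}{|D|}\le o(|\lambda|).
$$

*Proof.* Let $0<\lambda<z^2$, and let $w_\pm$ be given by (3.2) with $\zeta=z1_D$. Put $\delta(x)=w_+(\chi_x)-w_-(\chi_x)$. This is nonnegative by Lemma 3.1(3).

We first show that $\delta$ is small on average. The function $\Phi$ is convex, and $|\Phi(\pm\lambda,s)-\Phi(0,s)|\le2\lambda\,\#J$. Hence, with $\eta=\sqrt\lambda$,
$$
2\int_D\delta\,dx=\partial_s\Phi(\lambda,z)-\partial_s\Phi(-\lambda,z)
\le\frac{\Phi(0,z+\eta)-2\Phi(0,z)+\Phi(0,z-\eta)+8\lambda\,\#J}{\eta}.
$$
Since $\Phi(0,s)/|D|\to p(s)$ and $p$ is differentiable at $z$,
$$
\lim_{\lambda\downarrow0}\,\limsup_{R\to\infty}\,\sup_J\frac1{|D|}\int_D\delta\,dx=0. \tag{5.2}
$$

Fix $j\in J$, and let $v_\epsilon(t)=w_\epsilon(tf_j)$. For any $m\in\mathcal M$,
$$
\partial_tW(m+tf_j)=-\{\beta m(g_j)+2\kappa t\}\,W(m+tf_j).
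$$
Differentiate (3.3) term by term and use (5.1). This gives
$$
\begin{aligned}
v_\epsilon'(t)={}&-2\kappa t\,v_\epsilon(t)-2\kappa\epsilon\lambda\{v_\epsilon(t+1)-v_\epsilon(t-1)\}\\
&-\beta z\int_{B_\ell(j)}(g_j*\chi)(x)\{w_\epsilon(tf_j+\chi_x)-w_\epsilon(tf_j-\chi_x)\}\,dx .
\end{aligned}
$$
The first term cancels in the Wronskian of $v_+$ and $v_-$. To the last term we apply Lemma 3.1(3), with $m=tf_j$ and $m'=\pm\chi_x$. We obtain
$$
|v_+v_-'-v_+'v_-|\le8\kappa\lambda+C\int_{B_\ell(j)}\sqrt{\delta}\,dx .
$$
By Lemma 3.1(1), $e^{-\kappa}\le v_+\le1$ on $[0,1]$. Also $v_\pm(0)=1$. Integrating $(v_-/v_+)'$ over $[0,1]$, we find
$$
w_+(f_j)-w_-(f_j)\le C\lambda+C\int_{B_\ell(j)}\sqrt\delta\,dx .
$$
We sum over $j$ and use the Cauchy–Schwarz inequality:
$$
\partial_\lambda\Phi(\lambda,z)-\partial_\lambda\Phi(-\lambda,z)\le C|D|\Big\{\lambda+\Big(\frac1{|D|}\int_D\delta\,dx\Big)^{1/2}\Big\}. \tag{5.3}
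$$

By convexity, $\Phi(\pm\lambda,z)-\Phi(0,z)\mp\lambda\,\partial_\lambda\Phi(0,z)$ is at most $\lambda$ times the left-hand side of (5.3). Finally,
$$
\partial_\lambda\Phi(0,z)=2\sum_{j\in J}w_{D,z}(f_j)=2\,\#J\,w_z(f)+o(|D|)
$$
uniformly in $J$. Indeed, $w_{B_t,z}(f)\le w_{D,z}(f_j)\le w_z(f)$ whenever $B_t(j)\subset D$, and for fixed $t$ this inclusion fails for only $o(|D|)$ points of $J$. The lemma now follows from (5.2). ∎

### 5.2. Proof of the second step

Set
$$
Y(\mathsf s)=e^{-\beta m_{\mathsf s}(g)},\qquad F_\lambda=\log(1+\lambda Y+\lambda^2Y^2).
$$
For every real $\lambda$, the function $F_\lambda$ is continuous on $\mathsf S$ and is at least $\log(3/4)$. By (3.6), $E^{\nu_{D,z}}Y=e^\kappa w_{D,z}(f)$ and $E^{\nu_{D,z}}Y^2\le e^{4\kappa}$. Hence
$$
E^{\mu_z}Y=e^\kappa w_z(f). \tag{5.4}
$$

**Lemma 5.2.** *Assume (A.3) and (A.4).*

1. *As $\lambda\to0$ from either side,*
$$
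\limsup_{R\to\infty}\,\sup_J\frac1{|D|}\Big\{\log\int e^{\sum_{j\in J}F_\lambda\circ\tau_j}\,d\gamma_R-\lambda\,\#J\,E^{\mu_z}Y\Big\}\le o(|\lambda|).
$$
2. *For each $\eta>0$, the $\gamma_R$-probability that $N(D)>(zp'(z)+\eta)|D|$ is exponentially small in $|D|$.*

*Proof.* Write $Y_j=Y\circ\tau_j$. For $k\in\{0,1,2\}^J$, (5.1) gives
$$
W(m_{\mathsf s}+m_R)\prod_jY_j^{k_j}=e^{\kappa\sum_jk_j^2}\,W\Big(m_{\mathsf s}+m_R+\sum_jk_jf_j\Big).
$$
The integrand in (1) is positive, so removing $1_{\mathsf A_R}$ from (4.1) increases the integral. After removing it, we expand $\prod_j(1+\lambda Y_j+\lambda^2Y_j^2)$ and apply (3.5) to each term. Thus the integral is at most
$$
\frac1{\Xi_R}\,\mathbb E\Big[e^{\mathrm i\varphi(m_R)}\prod_{j\in J}\big(1+\lambda e^{\kappa}e^{\mathrm i\varphi(f_j)}+\lambda^2e^{4\kappa}e^{2\mathrm i\varphi(f_j)}\big)\,e^{2z\int_D\cos\varphi(\chi_x)dx}\Big].
$$
Take absolute values inside the expectation, and use $|1+a|\le\exp(\operatorname{Re}a+|a|^2/2)$. For $|\lambda|\le1$, the result is bounded by
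$$
\Xi_R^{-1}\exp\{\Phi(\lambda e^\kappa/2,z)+C\lambda^2\,\#J\}.
$$
By (A.4), $\log\Xi_R\ge\Phi(0,z)-o(|D|)$. So (1) follows from Lemma 5.1 and (5.4).

In the same way, $\int e^{tN(D)}d\gamma_R\le Z_D(ze^t)/\Xi_R$. Chebyshev's inequality with small $t>0$ gives (2). ∎

*Proof of Theorem 4.1.* Fix $\Gamma$ and $\mathcal O$. For $g\in\mathcal D$, let $\Gamma_R=\{x\in\Gamma:B_\ell(x)\subset D_R\}$. The cosets of a sufficiently sparse sublattice divide $\Gamma_R$ into a fixed number of admissible sets. Hence, by Lemma 5.2(1) and Chebyshev's inequality, there is a function $e_g(\lambda)=o(|\lambda|)$ with the following property. For small $|\lambda|$ and any $\eta>0$,
$$
\frac1{\#\Gamma_R}\sum_{x\in\Gamma_R}F_\lambda(\tau_x\mathsf s)\le\lambda E^{\mu_z}Y+e_g(\lambda)+\eta \tag{5.5}
$$
outside a set of exponentially small $\gamma_R$-probability.

Suppose that (2.3) fails. Consider the countably many constraints given by (5.5) and by $N(D)\le(zp'(z)+\eta)|D|$, with $g\in\mathcal D$ and rational $\lambda,\eta$. Any finite number of them can be satisfied together with $\mathsf E_R\notin\mathcal O$, for arbitrarily large $R$. So there are $R_n\to\infty$ and configurations $\mathsf s_n$ in $D_{R_n}$ such that $\mathsf E_{R_n}(\mathsf s_n)\notin\mathcal O$ and each constraint holds for all large $n$.

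The bound on the number of particles makes $\mathsf E_{R_n}(\mathsf s_n)$ tight. Let $\mu$ be a limit point. Then $\mu\notin\mathcal O$, and for all $y$
$$
E^\mu N(b(\cdot-y))\le zp'(z)\int b\,dx=E^{\mu_z}N(b).
$$
Averaging over $\Gamma_R$ in place of $\Gamma\cap D_R$ gives the same limit. Since $F_\lambda$ is continuous and bounded below, (5.5) implies
$$
E^\mu F_\lambda\le\lambda E^{\mu_z}Y+e_g(\lambda).
$$
For $\lambda>0$ we have $F_\lambda\ge0$, and $F_\lambda/\lambda\to Y$ as $\lambda\downarrow0$. Fatou's lemma gives $E^\mu Y\le E^{\mu_z}Y$. For $\lambda<0$ we have $F_\lambda\ge\lambda Y$, because $1-t+t^2\ge e^{-t}$ for $t\ge0$. Letting $\lambda\uparrow0$ gives $E^\mu Y\ge E^{\mu_z}Y$.

Lemma 4.2 now shows that $\mu=\mu_z\in\mathcal O$, a contradiction. ∎

## 6. The potential of the exterior charges

In this section we assume only translation invariance, (A.1) and (A.2). For planar point processes, spectral conditions for the convergence of the electric field were studied by Sodin, Wennman and Yakir [23].

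Applying (2.1) to modulations of a fixed test function shows that $\sup_\xi\Theta(B_1(\xi))<\infty$. Together with (A.2), this implies that
$$
\omega(t)=\int|\xi|^{-2}(1+t|\xi|)^{1-d}\,\Theta(d\xi)
$$
is finite for $t>0$, and that it decreases to $0$ as $t\to\infty$.

By convolution with a Gaussian kernel, (2.1) extends to bounded, compactly supported functions that are continuous outside a Lebesgue null set. We use two elementary estimates:
$$
|\widehat{1_{B_R}}(\xi)|\le CR^d(1+R|\xi|)^{-(d+1)/2}, \tag{6.1}
$$
$$
\sum_{L\ge L_0}L(1+L|\xi|)^{-(d+1)/2}\le C|\xi|^{-1}(1+L_0|\xi|)^{-(d-1)/2}. \tag{6.2}
$$
In this section, $L$ and $L_0$ run over $\{1,2,4,\dots\}$.

Fix a smooth, radial, radially nonincreasing function $\psi$ with $1_{B_1}\le\psi\le1_{B_2}$. Let $K=\{\psi(\cdot/2)-\psi\}\nabla G$. This function is smooth and supported in $\{1\le|x|\le4\}$. We have
$$
\nabla V=\psi\nabla V+\sum_LK_L,\qquad K_L=L^{1-d}K(\cdot/L). \tag{6.3}
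$$

**Lemma 6.1.** *Let $A=\{r\le|y|<r'\}$ and $a>0$. If $|x|\le aL_0$, then*
$$
E^\mu\Big|\sum_{L\ge L_0}Q\big(1_AK_L(x-\cdot)\big)\Big|^2\le C_a\,\omega(L_0).
$$

*Proof.* The Fourier transform of $1_{B_r}K_L(x-\cdot)$ at $\xi$ equals $L$ times that of $1_{B_{r/L}}K(x/L-\cdot)$ at $L\xi$. By the support property of $K$, we may assume $r/L\le a+4$. Up to a constant, the latter transform is the convolution of $\widehat{1_{B_{r/L}}}$ with a function of modulus $|\hat K|$. So (6.1) bounds the former transform by $C_aL(1+L|\xi|)^{-(d+1)/2}$. The same holds with $r'$ in place of $r$. Now use (6.2) and (2.1). ∎

*Proof of Lemma 2.1.* Let $r''>r'\ge4t+4$ and $|x|\le2t$. Only the terms $K_L$ with $L\ge r'/8$ contribute to $\nabla u_{r',r''}(x)$. Hence Lemma 6.1 gives
$$
E^\mu|\nabla u_{r',r''}(x)|^2\le C\omega(r'/8).
$$
The function $u_{r',r''}$ is harmonic in $B_{2t}$ and vanishes at $0$. Its $C^1(B_t)$-norm is therefore bounded by a constant times $\|\nabla u_{r',r''}\|_{L^2(B_{2t})}$. Thus $u_{r,r'}$ is Cauchy in the required sense. Each $u_{r,r'}$ is harmonic in $B_{r-1}$, and so is the limit. ∎

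To estimate the field near the boundary, we need the following bound. It is proved in Appendix A.2.

**Lemma 6.2.** *Let $T_L(x,\xi)=\int_{|y|\ge R}K_L(x-y)e^{\mathrm i\xi\cdot y}dy$. For $R\ge1$,*
$$
\int_{B_{R+1}}|T_L(x,\xi)|^2dx\le CR^{d-1}L^3(1+L|\xi|)^{-d-1}.
$$

**Lemma 6.3.** *As $R\to\infty$,*
$$
E^\mu[Q(B_R)^2]=o(R^{2d-2}),\qquad E^\mu\int_{B_{R+1}}|\nabla u_R|^2dx=o(R^d).
$$

*Proof.* By (2.1) and (6.1), $E^\mu[Q(B_R)^2]\le CR^{2d-2}\omega(R)$. This is the first claim.

Let $0<\eta<1$ and $R>1/\eta$, and choose $L_0\in[\eta R,2\eta R)$. Using (6.3), split $\nabla u_R$ into three parts. We bound the expected squared $L^2(B_{R+1})$-norm of each.

The part coming from $\psi\nabla V$ vanishes on $B_{R-2}$. By (A.1), it contributes $O(R^{d-1})$.

For the part with $L<L_0$, we use (2.1), Minkowski's inequality, Lemma 6.2 and (6.2). It contributes at most
$$
\int\Big(\sum_{L<L_0}\|T_L(\cdot,-\xi)\|_{L^2(B_{R+1})}\Big)^2\Theta(d\xi)\le CR^{d-1}L_0\,\omega(1)\le C\eta R^d .
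$$

The part with $L\ge L_0$ contributes at most $C_\eta R^d\omega(\eta R)$. This follows from Lemma 6.1 with $a=2/\eta$, on letting $r'\to\infty$.

Divide by $R^d$. Let $R\to\infty$, and then $\eta\to0$. ∎

## 7. Proof of Theorem 2.2

Part (1) was proved in Lemma 3.2. For part (2), we control differences of the exterior potential, uniformly along a finite-volume approximation, by the small variance of linear statistics. This technique is due to Osada [20].

**Lemma 7.1.** *Both $\mu_z$ and $\mu_{z+}$ belong to $\mathcal G(z)$.*

*Proof.* Let $\mu$ be either measure. By Lemma 3.2 and a diagonal argument, $\mu$ is the limit in total variation on bounded sets of measures $\nu_k=\nu_{B_{r_k},z_k}$, with $r_k\to\infty$ and $z_k\to z$.

Condition (A.1) follows from (3.8). The bound (3.7) passes to $\mu$, and it gives $|\hat\chi|^2\,\Theta(d\xi)\le C|\xi|^2d\xi$. Since $\hat\chi\ge\cos1$ on $\{|\xi|\le1\}$, (A.2) holds.

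Fix $r$. For large $k$, the measure $\nu_k$ satisfies the DLR equation in $B_r$ with activity $z_k$ and potential $u_{r,\infty}$, which is a finite sum. For $t\ge2r+6$, define the local function
$$
u^t(x)=\sum_{|x_i|\ge r}q_i\,\psi(x_i/t)\{V(x-x_i)-V(x_i)\}.
$$
It is an average of $u_{r,r'}$ over $r'\in[t,2t]$. By Lemma 2.1, $u^t\to u_r$ in $C(\overline B_{r+1})$ in $\mu$-probability. We claim that
$$
\sup_kE^{\nu_k}\sup_{B_{r+1}}|u_{r,\infty}-u^t|\le C_r/t. \tag{7.1}
$$

For $|x|\le r+2$, set $h_x(y)=\{1-\psi(y/t)\}\{G(x-y)-G(y)\}$. Then
$$
u_{r,\infty}(x)-u^t(x)=m_{\mathsf s}(h_x)+Q(h_x-h_x*\chi).
$$
We have $|\nabla^jh_x(y)|\le C_r|y|^{1-d-j}$ for $j\le2$. Cut off $h_x$ far outside $B_{r_k}$ and apply (3.7). This gives $E^{\nu_k}[m_{\mathsf s}(h_x)^2]\le C_rt^{-d}$. Since $x\mapsto m_{\mathsf s}(h_x)$ is harmonic in $B_{r+2}$, its supremum over $B_{r+1}$ satisfies a bound of the same form.

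By the mean value property, $h_x-h_x*\chi$ vanishes outside $B_{2t+1}$. Because $\chi$ is even, this function is bounded by $C_rt^{-d-1}$. The density of $\nu_k$ is at most $2z_k$, so (7.1) follows.

Let $F$ be a bounded function of the configuration in $B_r$. Let $\Psi$ be a bounded function of $Q(B_r)$ and of the configuration in a bounded subset of $B_r^c$. By (7.1) and the convergence in total variation, the law of $(\Psi,Q(B_r),u_{r,\infty})$ under $\nu_k$ converges weakly to the law of $(\Psi,Q(B_r),u_r)$ under $\mu$.

If $\mathsf x$ is a configuration in $B_r$ with net charge $n$, then $\mathcal H(m_{\mathsf x}-n\chi)\ge0$. Hence $\mathcal H(m_{\mathsf x})\ge-C_{r,n}(1+N(B_r))$. By dominated convergence, the bounded function $\Pi_{r,z}(F\,|\,u,n)$ is continuous in $(z,u)$. We may therefore pass to the limit in
$$
E^{\nu_k}[F\Psi]=E^{\nu_k}\big[\Pi_{r,z_k}(F\,|\,u_{r,\infty},Q(B_r))\,\Psi\big].
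$$
This gives the DLR equation for $\mu$. ∎

*Proof of Theorem 2.2(3).* Under (2.2), $N(B_r)$ takes each of the values $|n|,|n|+2,\dots$ with positive probability. Hence $\mu_z$ is not number rigid.

Let $d=2$. We use the argument of Ghosh and Peres [12]. Given $A\subset B_r$, there are $h_k\in C_c^\infty$ with $h_k=1$ on $B_{r+1}$ and $\int|\nabla h_k|^2\to0$. By (3.7), which also holds for $\mu_z$,
$$
Q(A)+Q\big(1_{A^c}(h_k*\chi)\big)=m_{\mathsf s}(h_k)\to0\quad\text{in }L^2(\mu_z).
$$
Thus $\mu_z$ is charge rigid.

Let $d\ge3$. We compensate a charge far away, in the manner of [8, 24]. Suppose that $\mu_z$ is charge rigid, and let $0<\eta<1/4$. Then there are $t>1$ and an integer-valued function $\Psi$ of the configuration in $B_t\setminus B_1$ such that the event $\mathsf A=\{Q(B_1)\ne\Psi\}$ has $\mu_z$-probability less than $\eta$. Let $B'$ be a unit ball disjoint from $B_t$. Take $D\supset B_t\cup B'$ so large that $\nu_{D,z}(\mathsf A)<\eta$.

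If we add a positive charge in $B_1$ and a negative charge in $B'$ to a configuration outside $\mathsf A$, we obtain a configuration in $\mathsf A$. Hence, by the definition of $\Lambda_D$,
$$
E^{\nu_{D,z}}[1_{\mathsf A}N(B_1)N(B')]\ge z^2\int_{B_1}\int_{B'}E^{\nu_{D,z}}\Big[1_{\mathsf A^c}\frac{W(m_{\mathsf s}+\chi_x-\chi_y)}{W(m_{\mathsf s})}\Big]dy\,dx .
$$
Since $G\ge0$, we have $\mathcal H(\chi_x-\chi_y)\le2\mathcal H(\chi)$. The interaction of $\chi_x-\chi_y$ with $m_{\mathsf s}$ is odd under conjugation, so it is nonpositive with probability at least $1/2$. Thus the right-hand side is at least $z^2|B_1|^2e^{-2\beta\mathcal H(\chi)}/4$.

By (3.8) and the Cauchy–Schwarz inequality, the left-hand side is at most $C\sqrt\eta$, where $C$ does not depend on $t$, $B'$ or $D$. This is a contradiction for small $\eta$. ∎

## 8. Proofs of Theorems 2.3 and 2.4

In both proofs we verify (A.3) and (A.4). Let $a_k(D)$ be the canonical partition function with $k$ particles of each sign, so that $Z_D(z)=\sum_kz^{2k}a_k(D)$.

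**Lemma 8.1.** *Let $u_R\in C^1(\overline B_{R+1})$ be harmonic in $B_{R-1}$, and let $n_R\in\mathbb Z$. Suppose that*
$$
\int_{B_{R+1}}|\nabla u_R|^2dx=o(R^d),\qquad n_R=o(R^{d-1}). \tag{8.1}
$$
*Then $\Pi_{R,z}(\cdot\,|\,u_R,n_R)$ has the form (4.1) with $D_R=B_R$, and it satisfies (A.3) and (A.4).*

*Proof.* Write $n=n_R$, and let $\varrho=\chi*1_{B_R}/|B_R|$. Then $|\nabla G*\varrho|\le CR^{1-d}$. By the Poincaré inequality and Sobolev extension, both rescaled from the unit ball, there is a compactly supported $h\in H^1$ such that
$$
h=u_R+nG*\varrho+\text{const}\quad\text{on }B_{R+1},
$$
$$
\int|\nabla h|^2\le C\int_{B_{R+1}}|\nabla u_R|^2+Cn^2R^{2-d}=o(R^d).
$$
Set $m_R=-\Delta h-n\varrho$. Its total charge is $-n$, and its potential on $B_{R+1}$ is $u_R$ plus a constant. Hence (2.2) equals (4.1) with $\mathsf A_R=\mathsf S$. Moreover, $m_R=-\Delta u_R=0$ on $B_{R-1}$, which is (A.3).

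To prove (A.4), we may assume $n\ge0$, by conjugation. Write a configuration of net charge $n$ as a neutral configuration $\mathsf s$, with $k$ particles of each sign, together with $n$ positive particles $y_1,\dots,y_n$. The total charge distribution, including $m_R$, is
$$
m_{\mathsf s}-\Delta h+\sum_{i=1}^n(\chi_{y_i}-\varrho).
$$
If the $y_i$ are independent and uniform on $B_R$, the last $n$ terms are independent and centered. Each has energy at most $C\log R$. So the mean energy is at most $\mathcal H(m_{\mathsf s}-\Delta h)+Cn\log R$.

Apply Jensen's inequality in the variables $y_i$. Then average over conjugation of $\mathsf s$, using (3.1). This gives
$$
\Xi_R\ge W(-\Delta h)\,e^{-Cn\log R}\sum_kz^{2k}a_k(B_R)\,\frac{k!\,(z|B_R|)^n}{(k+n)!}.
$$
By (3.8) and Markov's inequality, the terms with $k\le2z|B_R|$ make up at least half of $Z_{B_R}(z)$. For these $k$ and large $R$, the last fraction is at least $3^{-n}$. Therefore $\log\Xi_R\ge\log Z_{B_R}(z)-o(R^d)$. ∎

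*Proof of Theorem 2.3.* If $p$ is not differentiable at $z$, then $\mu_z$ and $\mu_{z+}$ have different densities. Both belong to $\mathcal G(z)$ by Lemma 7.1.

Now suppose that $p$ is differentiable at $z$, and let $\mu\in\mathcal G(z)$. By Lemma 6.3, there is a deterministic sequence of integers $R\to\infty$ along which $u_R$ and $n_R=Q(B_R)$ satisfy (8.1) almost surely. By the DLR equation, Lemma 8.1 and Theorem 4.1, the conditional laws of the configuration in $B_R$ almost surely concentrate exponentially on $\mu_z$.

Let $F$ be bounded, continuous and local, and let $\Gamma$ be a lattice. Restricting $\mathsf s$ to $B_R$ changes $F(\tau_x\mathsf s)$ for only $O(R^{d-1})$ points $x\in\Gamma\cap B_R$. Hence, along the sequence,
$$
\frac1{\#(\Gamma\cap B_R)}\sum_{x\in\Gamma\cap B_R}F(\tau_x\mathsf s)\to E^{\mu_z}F\quad\text{in }\mu\text{-probability}. \tag{8.2}
$$
Taking expectations gives $E^\mu F=E^{\mu_z}F$, so $\mu=\mu_z$. By the mean ergodic theorem, (8.2) also shows that $\mu_z$ is ergodic under $\Gamma$. ∎

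*Proof of Corollary 2.1.* The convex function $p$ is differentiable outside a countable set. At a point of differentiability, the average of the translates of $\mu$ equals $\mu_z$. These translates are invariant under a common lattice, and $\mu_z$ is ergodic under that lattice. Hence almost every translate equals $\mu_z$, and so $\mu=\mu_z$. ∎

*Proof of Theorem 2.4.* The canonical ensemble has the form (4.1), with $m_R=0$, $\mathsf A_R=\{N(D_R)=2k_R\}$ and $\Xi_R=z^{2k_R}a_{k_R}(D_R)$. Only (A.4) needs proof.

Let $D'$ and $D''$ be disjoint subsets of $D$. Restrict to configurations with $k'$ particles of each sign in $D'$ and $k''$ of each sign in $D''$. Averaging over conjugation in $D''$ and using (3.1), we get
$$
a_{k'+k''}(D)\ge a_{k'}(D')\,a_{k''}(D''). \tag{8.3}
$$

Put $\rho=zp'(z)$, which is positive by (3.5) and Lemma 3.2. Fix $0<\eta<1$, and let $D'=D_{(1-\eta)R}$. We have
$$
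|D'|^{-1}\log E^{\nu_{D',z}}e^{tN(D')}\to p(ze^t)-p(z).
$$
The limit is differentiable at $t=0$, so $N(D')/|D'|\to\rho$ in probability. Hence there are integers $k'=k'_R$ such that
$$
2k'/|D'|\to\rho,\qquad z^{2k'}a_{k'}(D')\ge Z_{D'}(z)/(CR^d).
$$

Now $k_R-k'=(\rho/2+o(1))\,|D_R\setminus D'|$. For large $R$, the set $D_R\setminus D'$ therefore contains $k_R-k'$ disjoint cubes of volume $1/\rho$. Place one particle of each sign in each cube and apply (8.3) repeatedly. This yields
$$
\liminf_{R\to\infty}|D_R|^{-1}\log\Xi_R\ge(1-\eta)^dp(z)-C\eta .
$$
Letting $\eta\to0$ gives (A.4), and Theorem 4.1 applies. ∎

## Appendix

### A.1. Proof of Lemma 4.2

Let $g_1,\dots,g_k\in\mathcal D$. The Laplace transforms of $(m_{\mathsf s}(g_1),\dots,m_{\mathsf s}(g_k))$ under $\mu$ and $\mu_z$ agree and are finite on $\mathbb Q^k$, hence on $\mathbb R^k$. So $\iota(\mathsf s)=(m_{\mathsf s}(g))_{g\in\mathcal D}$ has the same law under both measures.

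Let $\mathsf s^*$ be obtained from $\mathsf s$ by cancelling opposite charges that occupy the same position. Then $\iota(\mathsf s)=\iota(\mathsf s^*)$. The map $\iota$ is injective on the Borel set $\{\mathsf s=\mathsf s^*\}$. Indeed, consider a locally finite sum $\sum_xc_x\chi_x$ over distinct points. Almost every point of the sphere $\partial B_1(x)$ lies on none of the other spheres, and there the sum jumps by $c_x/|B_1|$. So the sum vanishes only if all $c_x$ vanish.

By the Lusin–Souslin theorem, $\mathsf s^*$ is a Borel function of $\iota(\mathsf s)$. Under $\mu_z$ we have $\mathsf s=\mathsf s^*$ almost surely, because its restriction to each bounded set $D$ is absolutely continuous with respect to $\Lambda_D$. Hence $\mathsf s^*$ has law $\mu_z$ under $\mu$.

Finally, $\mathsf s^*\le\mathsf s$. By the second hypothesis, $\mathsf s-\mathsf s^*$ gives zero expected mass to every translate of $b$. Thus $\mathsf s=\mathsf s^*$ almost surely under $\mu$, and $\mu=\mu_z$. ∎

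### A.2. Proof of Lemma 6.2

Let $e_\xi(x)=e^{\mathrm i\xi\cdot x}$. We have $K_L*e_\xi=\hat K_L(\xi)e_\xi$, where $\hat K_L(\xi)=L\hat K(L\xi)$. Hence
$$
T_L(\cdot,\xi)=\hat K_L(\xi)e_\xi1_{B_R^c}+\big\{\hat K_L(\xi)e_\xi1_{B_R}-K_L*(e_\xi1_{B_R})\big\}.
$$
The squared $L^2(B_{R+1})$-norm of the first term is at most $CR^{d-1}L^2|\hat K(L\xi)|^2$. This satisfies the required bound, because $\hat K$ is a Schwartz function.

By (6.1), $|\widehat{1_{B_R}}(\theta)|^2\le CR^{d-1}|\theta|^{-d-1}$. By Plancherel's theorem and a change of variables, the squared $L^2(\mathbb R^d)$-norm of the second term is at most
$$
CR^{d-1}L^3\int|\theta|^{-d-1}\,|\hat K(L\xi+\theta)-\hat K(L\xi)|^2\,d\theta .
$$
On $\{|\theta|\le1+L|\xi|/2\}$, the squared difference is at most $C\min(1,|\theta|^2)(1+L|\xi|)^{-d-1}$, and $|\theta|^{-d-1}\min(1,|\theta|^2)$ is integrable. The integral over the complement is at most
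$$
C(1+L|\xi|)^{-d-1}\|\hat K\|_{L^2}^2+C|\hat K(L\xi)|^2 .
$$
Both contributions are $O((1+L|\xi|)^{-d-1})$. ∎

## References

1. T. Assiotis. Uniqueness for DLR equations of $\mathsf{Sine}_\beta$. arXiv:2609.06832.
2. J. Boursier and T. Leblé. Existence of a fluid phase for the two-dimensional one-component plasma. arXiv:2611.17174.
3. J. Boursier and S. Serfaty. Dipole formation in the two-component plasma. arXiv:2410.01025.
4. J. Bricmont, J. R. Fontaine and L. J. Landau. On the uniqueness of the equilibrium state for plane rotators. *Comm. Math. Phys.* **56** (1977).
5. D. Brydges and P. Federbush. Debye screening. *Comm. Math. Phys.* **73** (1980).
6. D. Coslovich, J.-P. Hansen and G. Kahl. Ultrasoft primitive model of polyionic solutions: structure, aggregation, and dynamics. *J. Chem. Phys.* **134** (2011).
7. D. Dereudre, A. Hardy, T. Leblé and M. Maïda. DLR equations and rigidity for the Sine-beta process. *Comm. Pure Appl. Math.* **74** (2021).
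8. D. Dereudre and T. Vasseur. Number-rigidity and $\beta$-circular Riesz gas. *Ann. Probab.* **51** (2023).
9. M. Erbar, M. Huesmann and T. Leblé. The one-dimensional log-gas free energy has a unique minimizer. *Comm. Pure Appl. Math.* **74** (2021).
10. J. Fröhlich and Y. M. Park. Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems. *Comm. Math. Phys.* **59** (1978).
11. J. Fröhlich and T. Spencer. The Kosterlitz–Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. *Comm. Math. Phys.* **81** (1981).
12. S. Ghosh and Y. Peres. Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues. *Duke Math. J.* **166** (2017).
13. R. Gielerak. Equilibrium equations for the class of continuous systems with positive-definite two-body interaction. *J. Math. Phys.* **30** (1989).
14. J. Ginibre. General formulation of Griffiths' inequalities. *Comm. Math. Phys.* **16** (1970).
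15. C. Gruber, C. Lugrin and P. A. Martin. Equilibrium properties of classical systems with long-range forces. BBGKY equation, neutrality, screening, and sum rules. *J. Stat. Phys.* **22** (1980).
16. T. Leblé. DLR equations, number-rigidity and translation-invariance for infinite-volume limit points of the 2DOCP. arXiv:2410.04958.
17. T. Leblé, S. Serfaty and O. Zeitouni, with an appendix by W. Wu. Large deviations for the two-dimensional two-component plasma. *Comm. Math. Phys.* **350** (2017).
18. J. L. Lebowitz. Coexistence of phases in Ising ferromagnets. *J. Stat. Phys.* **16** (1977).
19. A. Messager, S. Miracle-Solé and C.-E. Pfister. Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model. *Comm. Math. Phys.* **58** (1978).
20. H. Osada. Interacting Brownian motions in infinite dimensions with logarithmic interaction potentials. *Ann. Probab.* **41** (2013).
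21. C.-E. Pfister. Translation invariant equilibrium states of ferromagnetic abelian lattice systems. *Comm. Math. Phys.* **86** (1982).
22. O. Regev and N. Stephens-Davidowitz. An inequality for Gaussians on lattices. *SIAM J. Discrete Math.* **31** (2017).
23. M. Sodin, A. Wennman and O. Yakir. The random Weierstrass zeta function I. Existence, uniqueness, fluctuations. *J. Stat. Phys.* **190** (2023).
24. E. Thoma. Non-rigidity properties of the Coulomb gas. arXiv:2303.11486.
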